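\documentclass[american,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,mathtools,amssymb,bm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Sn{\mathbb{S}^{n-1}}
\DeclareMathOperator{\diag}{diag}
\newcommand\upe{\textup{e}}
\newcommand\upp{\textup{per}}
\newcommand\upl{\textup{loc}}
\newcommand\eps{\varepsilon}
\newcommand{\vect}[1]{\bm{\mathbf{#1}}}
\newcommand\veL{\vect{L}}
\newcommand\veB{\vect{B}}
\newcommand\veF{\vect{F}}
\newcommand\veI{\vect{I}}
\newcommand\veh{\vect{h}}
\newcommand\vep{\vect{p}}
\newcommand\veu{\vect{u}}
\newcommand\vev{\vect{v}}
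\newcommand\vew{\vect{w}}
\newcommand\vez{\vect{0}}
\newcommand\veo{\vect{1}}
\newcommand\veTh{\vect{\Theta}}
\newcommand\veph{\bm{\varphi}}
\newcommand\caP{\mathcal{P}}
\newcommand\caC{\mathcal{C}}
\newcommand\caK{\mathcal{K}}
\newcommand\caU{\mathcal{U}}
\newcommand\cbQ{\bm{\mathcal{Q}}}

\title[Pulsating waves of periodic KPP systems: a short proof]
{The minimal speed of pulsating traveling waves of non-cooperative
Fisher--KPP systems in space-time periodic media: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Girardin and Nadin showed that a non-cooperative Fisher--KPP system with space-time
periodic coefficients has, in each direction, a critical speed with the following
properties. No almost planar generalized transition wave is slower. Pulsating traveling
waves exist at and above this speed, provided the direction and the speed are rational or
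the medium is homogeneous in space. We give a short proof of these results. Waves are
obtained as recentered limits of solutions with a vanishing source term, and a single
growth inequality controls both ends of the profile. The critical speed needs no
separate treatment. Neither a Harnack inequality nor a spreading theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}

We study classical solutions $\veu:\R\times\R^n\to\R^N$, called entire solutions, of
\begin{equation}\label{sys:KPP}\tag{KPP}
    \cbQ\veu=-(\veB\veu)\circ\veu,
\end{equation}
where $\circ$ is the componentwise product and
\[
    \cbQ=\diag(\caP_i)-\veL,\qquad
    \caP_i=\partial_t-\nabla\cdot(A_i\nabla)+q_i\cdot\nabla
    \quad\text{for }i\in[N]=\{1,\dots,N\}.
\]
The coefficients $A_i$, $q_i$, $\veL=(l_{i,j})$ and $\veB=(b_{i,j})$ are functions of
$(t,x)$, $1$-periodic in each of the $1+n$ variables. We work under the assumptions of
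Girardin and Nadin \cite{GN}.
\begin{enumerate}[label=$({\mathsf{A}}_{\arabic*})$]
    \item\label{A1} The matrices $A_i$ are symmetric and uniformly positive definite.
    \item\label{A2} If $i\neq j$, then $l_{i,j}\geq0$.
    \item\label{A3} The matrix $(\max l_{i,j})_{i,j}$ is irreducible: for every nonempty
    proper subset $I$ of $[N]$, there are $i\in I$ and $j\notin I$ with
    $l_{i,j}\not\equiv0$.
    \item\label{A4} Every $b_{i,j}$ is positive.
    \item\label{A5} For some $\delta\in(0,1)$, the functions $A_i$, $\nabla A_i$, $q_i$,
    $\veL$, $\veB$ are of class $\caC^{\delta/2,\delta}$.
\end{enumerate}
Such systems describe structured populations whose classes feed one another linearly and
compete quadratically. When $N\geq2$, the competition destroys the comparison principle.

\subsection{Organization of the paper}

The rest of this section gives the background, the statements and the sources of the
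method. Section~\ref{sec:prelim} collects the linear tools. Nonexistence is proved in
Section~\ref{sec:non} and existence in Section~\ref{sec:ex}. Section~\ref{sec:cor}
reads off the periodicity of the waves.

\subsection{State of the art}

For the scalar equation, pulsating waves were constructed in \cite{BH,Wei} in space
periodic media and in \cite{NRX,Nad} in space-time periodic media. Cooperative systems
are covered by the theory of monotone semiflows \cite{LWL,FYZ,DLS}. For non-cooperative
KPP systems, waves were obtained in \cite{Wan,Gir18} with constant coefficients, and in
\cite{AG,GrM} with two components in a one-dimensional space periodic medium.

The general system \eqref{sys:KPP} was treated in \cite{GN}, which contains the only
earlier proof known to us of the results below. There, nonexistence is deduced from a
spreading theorem for cooperative systems \cite{DLS} and from pointwise estimates
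$u_j\leq Cu_i^p$ established in \cite{Gir23}. Waves are built in truncated cylinders
of a moving frame, between an explicit sub-solution and an explicit super-solution.
The critical speed requires a second pair of barriers, obtained by differentiating the
principal eigenfunctions with respect to the decay rate. Positivity behind the front
comes from two successive rescaling arguments, based on a Harnack inequality for systems.

\subsection{Entire solutions and invasions of open space}

Let $e\in\Sn$ and $c\in\R$. We write $X=(t,x)\in\R^{1+n}$ and
\[
    z(X)=x\cdot e+ct.
\]
For a bounded function $\veu$ and $s\in\R$, we set
\[
    m_{\veu}(s)=\inf_{\{z=s\}}\min_{i\in[N]}u_i,\qquad
    M_{\veu}(s)=\sup_{\{z=s\}}\max_{i\in[N]}u_i.
\]
The next two definitions restate \cite[Definitions 1.1 and 1.3]{GN}.

\begin{defi}
An \textit{almost planar generalized transition wave} in direction $-e$ with global mean
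speed $c$ is a bounded nonnegative entire solution $\veu$ of \eqref{sys:KPP} such that
\[
    \lim_{s\to-\infty}M_{\veu}(s)=0\quad\text{(downstream)},\qquad
    \liminf_{s\to+\infty}m_{\veu}(s)>0\quad\text{(upstream)}.
\]
\end{defi}

Let $f^{\triangleleft}(t,x)=f(t,x-cte)$. When $e\in\Q^n$ and $c\in\Q$, the coefficients
$A_i^{\triangleleft}$, $q_i^{\triangleleft}$, $\veL^{\triangleleft}$,
$\veB^{\triangleleft}$ are periodic in $t$ and along each vector $e'_\alpha$ of a
rational orthonormal basis of $e^\perp$. Call $T_{e,c}$ and $L_{e,\alpha}$ their
minimal common periods.

\begin{defi}\label{defi:PTW}
For such $e$ and $c$, a \textit{planar pulsating traveling wave with time and transverse
space periodicity} is an almost planar generalized transition wave $\veu$ for which
$\veu^{\triangleleft}$ has period $T_{e,c}$ in $t$ and period $L_{e,\alpha}$ along each
$e'_\alpha$.
\end{defi}

It is more convenient to express periodicity without coordinates. Let $G$ be the group
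of all $Y\in\R^{1+n}$ such that $z(Y)=0$ and the translation by $Y$ leaves every
coefficient of \eqref{sys:KPP} unchanged. A function is \textit{$G$-invariant} if it is
unchanged by these translations.

\subsection{Notations}

Inequalities, maxima and minima of vectors are componentwise, $\veo=(1,\dots,1)$, and a
vector is positive if all its entries are. The spaces $\caC^{\delta/2,\delta}$ and
$\caC^{1+\delta/2,2+\delta}$ are the usual parabolic H\"older spaces, with norms taken
over the whole of $\R^{1+n}$. The norm of a vector-valued function is the largest norm
of its components. Finally, $b=\max_i\max_X\sum_jb_{i,j}(X)$, so that
$(\veB\veu)_i\leq b\max_ju_j$ whenever $\veu\geq\vez$.

\subsection{Main result}

For $\mu\geq0$, let $\lambda_{1,\mu e}$ be the periodic principal eigenvalue of the
operator $\vev\mapsto\upe^{-\mu x\cdot e}\cbQ(\upe^{\mu x\cdot e}\vev)$, and let
$\lambda_{1,\upp}=\lambda_{1,0}$. (The variational formula for $\lambda_{1,\upp}$ in
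\cite{GN} gives the same number, by \cite[Theorem 1.1]{GM}.) When $\lambda_{1,\upp}<0$,
the critical speed is
\begin{equation}\label{eq:cstar}
    c_e^\star=\min_{\mu>0}\frac{-\lambda_{1,\mu e}}{\mu}.
\end{equation}

\begin{thm}\label{thm:non}
Let $\lambda_{1,\upp}<0$, $e\in\Sn$ and $c<c_e^\star$. Then \eqref{sys:KPP} has no almost
planar generalized transition wave in direction $-e$ with global mean speed $c$.
\end{thm}

\begin{thm}\label{thm:ex}
Let $\lambda_{1,\upp}<0$, $e\in\Sn$ and $c\geq c_e^\star$. Suppose that $G$ spans the
hyperplane $\{z=0\}$. Then \eqref{sys:KPP} has a $G$-invariant almost planar generalized
transition wave in direction $-e$ with global mean speed $c$.
\end{thm}

\begin{cor}\label{cor:main}
Let $\lambda_{1,\upp}<0$, $e\in\Sn$ and $c\in\R$. In each of the following cases, a wave
of the indicated kind, with direction $-e$ and speed $c$, exists if and only if
$c\geq c_e^\star$.
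\begin{enumerate}
    \item If $e\in\Q^n$ and $c\in\Q$: a planar pulsating traveling wave with time and
    transverse space periodicity.
    \item If the coefficients do not depend on $x$: an almost planar generalized
    transition wave $\vep(x\cdot e+ct,t)$, with $\vep$ $1$-periodic in its second variable.
    \item If the coefficients do not depend on $t$ and $c\neq0$: an almost planar
    generalized transition wave $\vep(x\cdot e+ct,x)$, with $\vep$ $1$-periodic in each
    $x_\alpha$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:non} is \cite[Theorem 1.1]{GN}. Case (1) of the corollary contains
\cite[Theorems 1.2 and 1.3]{GN}, and case (2) is \cite[Corollary 1.4]{GN}. Case (3) is not
stated there and costs nothing more.

\subsection{Comments}

In \cite{GN}, the barriers must fix the position of the front. For this they have to
match the exact decay of the wave, which changes at $c=c_e^\star$. We do not fix that
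position. A source term of size $\eps$ keeps the approximate solutions away from
$\vez$, and we translate them to wherever their front happens to be. What must survive as
$\eps\to0$ is the shape of the front, and this is ensured by the inequality
\[
    m_{\veu}(s')\geq\min\bigl\{\eta,\ \kappa\,\upe^{\nu(s'-s)}m_{\veu}(s)\bigr\}
    \qquad\text{for }s<s',
\]
with fixed positive $\eta,\kappa,\nu$. Letting $s'\to+\infty$ gives the upstream
condition, and letting $s\to-\infty$ gives the downstream one. Since $\nu$ need not be
the true decay rate, criticality plays no role. This inequality and
Theorem~\ref{thm:non} both follow from one pointwise observation,
Lemma~\ref{lem:contact}.

Several ingredients have earlier sources. Taking the maximum with a vanishing function and
then recentering is a device of Li, Weinberger and Lewis \cite{LWL} for order-preserving
recursions, where the profiles are monotone. The inequality above takes the place of that
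monotonicity. Applying Schauder's theorem to a resolvent on the whole space is standard
\cite{Ma,Wan}. Normalizing a non-monotone profile at a small level appears in
\cite{BNPR,Gir18}, and the constant upper bound $K\veo$ comes from \cite{Gir18,Gir23}.
Differences of two exponential solutions are the classical KPP sub-solutions, used in
\cite{GN} among many other places. The slowly modulated eigenfunction of
Section~\ref{sec:non} is in the spirit of Evans's perturbed test functions \cite{Eva}.

The construction in \cite{GN} also yields the decay rate of the particular waves it
produces. This is not part of the theorems, and we do not recover it. Nor do we address
the conjecture of \cite{GN} on waves with time and whole space periodicity for arbitrary
$e$ and $c$.

\section{Preliminaries}\label{sec:prelim}

From now on $\lambda_{1,\upp}<0$, and $e$ and $c$ are fixed. We shall use the product rule
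\begin{equation}\label{eq:product}
    \caP_i(vw)=v\,\caP_iw+w\,\caP_iv-2\nabla v\cdot A_i\nabla w.
\end{equation}
Moreover, by \ref{A1}, there are $a_0,a_1>0$ such that, for all $\mu\geq0$,
\begin{equation}\label{eq:exp}
    \upe^{-\mu z}\caP_i\upe^{\mu z}
    =-\mu^2e\cdot A_ie+\mu\bigl(c+q_i\cdot e-\nabla\cdot(A_ie)\bigr)
    \leq-a_0\mu^2+a_1\mu.
\end{equation}

\subsection{Principal eigenfunctions and the critical speed}

We need only the Krein--Rutman facts that give a meaning to \eqref{eq:cstar}; see
\cite[Sections 1.4 and 1.5.1]{GM}. For every $\mu\geq0$, the eigenvalue
$\lambda_{1,\mu e}$ has a unique positive periodic eigenfunction $\veph_\mu\in\caC^{1,2}$
with $\max_i\max_X\varphi_{\mu,i}=1$, and $\mu\mapsto\lambda_{1,\mu e}$ is continuous.
Thus
\[
    \veTh_\mu=\upe^{\mu z}\veph_\mu\quad\text{satisfies}\quad
    \cbQ\veTh_\mu=g(\mu)\veTh_\mu,\quad\text{where }g(\mu)=\lambda_{1,\mu e}+c\mu.
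\]
By uniqueness $\veph_\mu$ is $G$-invariant, and therefore so is $\veTh_\mu$.

\begin{lem}\label{lem:g}
The minimum in \eqref{eq:cstar} is attained. If $c<c_e^\star$, then $g<0$ on
$[0,+\infty)$. If $c\geq c_e^\star$, then there are $0<\nu<\mu$ with $g(\nu)<0\leq g(\mu)$.
\end{lem}

\begin{proof}
Evaluate the first component of $\cbQ\veTh_\mu=g(\mu)\veTh_\mu$ at a minimum point of
$\varphi_{\mu,1}$. By \eqref{eq:product}, \eqref{eq:exp} and \ref{A2}, this gives
$g(\mu)\leq-a_0\mu^2+a_1\mu+\|l_{1,1}\|_\infty$. Also $g(0)<0$. Hence the continuous
function $-\lambda_{1,\mu e}/\mu=c-g(\mu)/\mu$ tends to $+\infty$ at both ends of
$(0,+\infty)$, and it has a minimum. If $c<c_e^\star$, then $g(\mu)/\mu\leq c-c_e^\star<0$
for all $\mu>0$. If $c\geq c_e^\star$, take for $\mu$ a minimizer and take $\nu$ small.
\end{proof}

\subsection{Scalar parabolic equations}

The following facts are classical \cite{Kry,Lie}. Let $i\in[N]$ and $\sigma\geq1$.
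\begin{enumerate}[label=$({\mathsf{S}}_{\arabic*})$]
    \item\label{S1} Let $\Omega$ be $\R^{1+n}$ or a half-space $\{z<s\}$. Let
    $v\in\caC^{1,2}$ be bounded below in $\Omega$, with $(\caP_i+\sigma)v\geq0$ in $\Omega$
    and $v\geq0$ on $\partial\Omega$. Then $v\geq0$ in $\Omega$. (Indeed,
    $\chi=C+\sqrt{1+|X|^2}$ satisfies $(\caP_i+\sigma)\chi\geq0$ for large $C$, so
    $v+\theta\chi$ has no negative minimum when $\theta>0$. Let $\theta\to0$.)
    \item\label{S2} If $v\geq0$ and $(\caP_i+\sigma)v\geq0$ in $\R^{1+n}$, and if
    $v(t_0,x_0)=0$, then $v=0$ in $\{t\leq t_0\}$.
    \item\label{S3} For $h\in\caC^{\delta/2,\delta}$, the equation $(\caP_i+\sigma)v=h$
    has a unique bounded classical solution in $\R^{1+n}$. By the interior
    $\mathcal{L}^p$ and Schauder estimates, there is $C_0$, independent of $h$ and $i$,
    such that
    \[
        \|v\|_{\caC^{\delta/2,\delta}}\leq C_0\|h\|_\infty,\qquad
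        \|v\|_{\caC^{1+\delta/2,2+\delta}}\leq C_0\|h\|_{\caC^{\delta/2,\delta}}.
    \]
\end{enumerate}

\subsection{Contact with a strict sub-solution}

A strict sub-solution of the linearized system can touch $\veu$ from below only where
$\veu$ is not small.

\begin{lem}\label{lem:contact}
Let $\beta,\theta>0$, and let $\veu\geq\vez$ and $\vew$ be $\caC^{1,2}$ functions with
\[
    \cbQ\veu\geq-(\veB\veu)\circ\veu,\qquad\cbQ\vew\leq-\beta\vew.
\]
If $\veu\geq\theta\vew$ in a neighborhood of $X$ and $u_i(X)=\theta w_i(X)>0$ for some
$i$, then $\max_ju_j(X)\geq\beta/b$.
\end{lem}

\begin{proof}
Let $\vev=\veu-\theta\vew$. At $X$, the function $v_i$ has a local minimum equal to $0$,
so $\caP_iv_i\leq0$. Also $(\veL\vev)_i\geq0$ at $X$, by \ref{A2}. Hence
$0\geq(\cbQ\vev)_i\geq(\beta-(\veB\veu)_i)u_i$ at $X$, and therefore
$\beta\leq(\veB\veu)_i(X)\leq b\max_ju_j(X)$.
\end{proof}

\section{Proof of Theorem \ref{thm:non}}\label{sec:non}

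We show that a wave with $c<c_e^\star$ would have a finite downstream decay rate, and
then that it would have to decay more slowly than at this rate.

\begin{proof}[Proof of Theorem \ref{thm:non}]
Suppose that $\veu$ is such a wave, and choose $s_0$ with $m_{\veu}(s_0)>0$. Since $\veu$
is bounded and nonnegative, \ref{A2} gives $(\caP_i+\sigma)u_i\geq0$ for all $i$ if
$\sigma$ is large. By \eqref{eq:exp}, $(\caP_i+\sigma)\upe^{\Lambda z}\leq0$ if $\Lambda$
is large. Then \ref{S1} yields $u_i\geq m_{\veu}(s_0)\upe^{\Lambda(z-s_0)}$ in
$\{z\leq s_0\}$. Consequently,
\[
    \mu:=\limsup_{s\to-\infty}\frac{\ln m_{\veu}(s)}{s}\in[0,\Lambda].
\]
By Lemma~\ref{lem:g}, $\beta=-g(\mu)/2$ is positive.

Let $\rho(X)=(1+|X|^2+z(X)^2)^{1/2}$. For $\eps\in(0,1)$ and $Y\in\R^{1+n}$, set
\[
    \vew(X)=\upe^{-\eps\rho(X-Y)}\veTh_\mu(X).
\]
The first and second derivatives of $\rho$ are bounded, and so is
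$\nabla\Theta_{\mu,i}/\Theta_{\mu,i}$. Hence \eqref{eq:product} gives
$\cbQ\vew\leq(g(\mu)+C\eps)\vew$, with $C$ independent of $\eps$ and $Y$. Fix $\eps$ so
small that $\cbQ\vew\leq-\beta\vew$. Then fix $s_1<0$ such that
\begin{equation}\label{eq:far}
    M_{\veu}(s)<\beta/b\quad\text{and}\quad m_{\veu}(s)\geq\upe^{(\mu+\eps/2)s}
    \qquad\text{for all }s\leq s_1.
\end{equation}

Let $Y$ be any point of $H=\{z\leq s_1\}$. For $X\in H$ and $i\in[N]$,
\begin{equation}\label{eq:ratio}
    \frac{u_i(X)}{w_i(X)}\geq\exp\Bigl(\frac\eps2z(X)+\eps\rho(X-Y)\Bigr).
\end{equation}
Since $\rho(X-Y)\geq|z(X)-z(Y)|$, the right-hand side tends to $+\infty$ as
$|X|\to\infty$. So $u_i(X)/w_i(X)$ attains a minimum $\theta>0$ over $[N]\times H$. By
Lemma~\ref{lem:contact} and \eqref{eq:far}, the minimum is attained on $\{z=s_1\}$.
Thus \eqref{eq:ratio} gives $\theta\geq\exp(\frac32\eps s_1-\eps z(Y))$, and
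\[
    \veu(Y)\geq\theta\vew(Y)\geq
    \upe^{\frac32\eps s_1-\eps}\,\upe^{(\mu-\eps)z(Y)}\veph_\mu(Y).
\]
As $Y\in H$ is arbitrary, $\limsup_{s\to-\infty}s^{-1}\ln m_{\veu}(s)\leq\mu-\eps$. This
contradicts the definition of $\mu$.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

Here $c\geq c_e^\star$ and $G$ spans $\{z=0\}$. Using Lemma~\ref{lem:g}, we fix
$0<\nu<\mu$ with $g(\nu)<0\leq g(\mu)$.

\subsection{The system with a small source term}

By \ref{A4}, there is $K>0$ such that $l_{i,j}\leq Kb_{i,j}$ for all $i,j$. Let
\[
    \sigma=1+bK+\max_i\|l_{i,i}\|_\infty,\qquad
    \veF(\vev)=\sigma\vev+\veL\vev-(\veB\vev)\circ\vev.
\]
Then \eqref{sys:KPP} reads $(\caP_i+\sigma)u_i=F_i(\veu)$ for $i\in[N]$. If
$\vez\leq\vev\leq K\veo$, then $(\veL\vev)_i\leq K(\veB\vev)_i$ and
$(\veB\vev)_i\leq\sigma+l_{i,i}$, as well as $(\veB\vev)_i\leq\sigma$. Hence
\begin{equation}\label{eq:F}
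    0\leq\sum_{j\neq i}l_{i,j}v_j\leq F_i(\vev)
    \leq\sigma v_i+(K-v_i)(\veB\vev)_i\leq\sigma K.
\end{equation}
Finally, let $\overline{\veu}=\min(\veTh_\mu,K\veo)$. This function is positive, bounded,
$G$-invariant and globally Lipschitz-continuous.

\begin{prop}\label{prop:approx}
There is $C_1>0$ with the following property. For every $\eps\in(0,1]$, there is a nonzero
$G$-invariant function $\veu_\eps$ such that $\vez\leq\veu_\eps\leq\overline{\veu}$,
$\|\veu_\eps\|_{\caC^{1+\delta/2,2+\delta}}\leq C_1$ and
\begin{equation}\label{eq:approx}
    \vez\leq\cbQ\veu_\eps+(\veB\veu_\eps)\circ\veu_\eps\leq\eps K\veo.
\end{equation}
\end{prop}

\begin{proof}
Let $\caK$ be the set of $G$-invariant functions $\vev$ with
$\vez\leq\vev\leq\overline{\veu}$ and
$\|\vev\|_{\caC^{\delta/2,\delta}}\leq C_0\sigma K$. It is nonempty, convex, and compact
for locally uniform convergence. For $\vev\in\caK$, set
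\[
    \veh=\max\bigl(\veF(\vev),\eps\overline{\veu}\bigr),
\]
and let $\Phi(\vev)=\veu$ be the bounded solution of the decoupled equations
$(\caP_i+\sigma)u_i=h_i$. The functions $\veh$ are bounded in $\caC^{\delta/2,\delta}$,
uniformly in $\vev$ and $\eps$. By \ref{S3}, the functions $\Phi(\vev)$ are therefore
bounded in $\caC^{1+\delta/2,2+\delta}$ by a constant $C_1$ independent of $\eps$.

By \eqref{eq:F}, $\vez\leq\veh\leq\sigma K\veo$. Moreover, $\sigma\veI+\veL\geq\veI$
entrywise and $\cbQ\veTh_\mu\geq\vez$, so
\[
    \veh\leq(\sigma\veI+\veL)\veTh_\mu\leq\diag(\caP_i+\sigma)\veTh_\mu.
\]
Applying \ref{S1} to $u_i$, $K-u_i$ and $\Theta_{\mu,i}-u_i$, we obtain
$\vez\leq\veu\leq\overline{\veu}$. By \ref{S3}, $\veu$ satisfies the H\"older bound
defining $\caK$, and by uniqueness it is $G$-invariant. Thus $\Phi(\caK)\subset\caK$.

If $\vev_k\to\vev$ in $\caK$, the sequence $\Phi(\vev_k)$ is relatively compact in
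$\caC^{1,2}_{\upl}$, and by uniqueness its only limit point is $\Phi(\vev)$. So $\Phi$ is
continuous. By the Schauder--Tychonoff theorem, it has a fixed point $\veu_\eps$, which is
nonzero because $\veh$ is positive. Finally,
\[
    \cbQ\veu_\eps+(\veB\veu_\eps)\circ\veu_\eps=\veh-\veF(\veu_\eps)
    =\max\bigl(\vez,\eps\overline{\veu}-\veF(\veu_\eps)\bigr),
\]
and $\veF(\veu_\eps)\geq\vez$. This gives \eqref{eq:approx}.
\end{proof}

\subsection{Uniform estimates}

Let $\caU$ be the set of $G$-invariant functions $\veu$ such that
\[
    \vez\leq\veu\leq K\veo,\qquad
    \|\veu\|_{\caC^{1+\delta/2,2+\delta}}\leq C_1,\qquad
    \cbQ\veu\geq-(\veB\veu)\circ\veu.
\]
It contains every $\veu_\eps$, it is compact in $\caC^{1,2}_{\upl}$, and it is stable under
translations by $\Z^{1+n}$. Such a translation shifts the argument of $m_{\veu}$ and
$M_{\veu}$ by an element of $z(\Z^{1+n})$. Since $e$ has a coordinate with
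$0<|e_\alpha|\leq1$, any given $s\in\R$ can be moved into $[0,1]$ in this way.

The group $G$ contains a basis of $\{z=0\}$, which spans a compact parallelotope $D$. A
$G$-invariant function takes the same values on $\{z=s\}$ as on $D+(0,se)$. Hence a
continuous $G$-invariant function attains its extrema on every slab $\{s\leq z\leq s'\}$,
and $m_{\veu}(s)$ and $M_{\veu}(s)$ are continuous functions of
$(\veu,s)\in\caU\times\R$. Also, $G$ contains vectors with arbitrarily large time
component, because $(1,-ce)\in\{z=0\}$.

\begin{lem}\label{lem:components}
Every nonzero $\veu\in\caU$ is positive. Moreover, for every $a>0$ there is $\omega(a)>0$
such that, for all $\veu\in\caU$ and $s\in\R$,
\[
    M_{\veu}(s)\geq a\quad\Longrightarrow\quad m_{\veu}(s)\geq\omega(a).
\]
\end{lem}

\begin{proof}
By \eqref{eq:F}, $(\caP_i+\sigma)u_i\geq\sum_{j\neq i}l_{i,j}u_j\geq0$. If $u_i$ vanishes
at some point, then it vanishes at all earlier times by \ref{S2}, and so everywhere by
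$G$-invariance. In that case $l_{i,j}u_j\equiv0$ for all $j\neq i$, so $u_j$ vanishes
somewhere whenever $l_{i,j}\not\equiv0$. By \ref{A3}, it follows that $\veu\equiv\vez$.

For the second claim, we may translate so that $s\in[0,1]$. On the compact set
$\{(\veu,s)\in\caU\times[0,1]:M_{\veu}(s)\geq a\}$, the function $m_{\veu}(s)$ is
continuous and positive. It therefore has a positive lower bound.
\end{proof}

\begin{lem}\label{lem:growth}
There are $\eta,\kappa>0$ such that, for all $\veu\in\caU$ and all $s<s'$,
\begin{equation}\label{eq:growth}
    m_{\veu}(s')\geq\min\bigl\{\eta,\ \kappa\,\upe^{\nu(s'-s)}m_{\veu}(s)\bigr\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta=-g(\nu)>0$. Choose $\kappa>0$ with $\veph_\nu\geq2\kappa\veo$, and then $R>0$
with $\kappa\,\upe^{(\mu-\nu)R}\veph_\mu\geq\veo$. The function
\[
    \vew=\upe^{\nu(z-s')}\veph_\nu-\kappa\,\upe^{\mu(z-s')}\veph_\mu
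\]
is $G$-invariant. Since $g(\mu)\geq0$, it satisfies
$\cbQ\vew\leq-\beta\upe^{\nu(z-s')}\veph_\nu\leq-\beta\vew$. Furthermore,
\[
    \vew\geq\kappa\veo\ \text{ on }\{z=s'\},\qquad
    \vew\leq\vez\ \text{ on }\{z\geq s'+R\},\qquad
    \vew\leq\upe^{\nu(z-s')}\veo\ \text{ everywhere}.
\]

We may assume that $\veu$ is nonzero, hence positive. Then $w_i/u_i$ attains a positive
maximum $1/\theta$ over $[N]\times\{z\geq s\}$, at some $(i,X)$ with $z(X)<s'+R$. Thus
$\veu\geq\theta\vew$ in $\{z\geq s\}$, and in particular $m_{\veu}(s')\geq\kappa\theta$.
It remains to bound $\theta$ from below, using
\[
    m_{\veu}(z(X))\leq u_i(X)=\theta w_i(X)\leq\theta\,\upe^{\nu(z(X)-s')}.
\]
If $z(X)=s$, this gives $\theta\geq\upe^{\nu(s'-s)}m_{\veu}(s)$. If $z(X)>s$, then
$M_{\veu}(z(X))\geq\beta/b$ by Lemma~\ref{lem:contact}, so
$m_{\veu}(z(X))\geq\omega(\beta/b)$ by Lemma~\ref{lem:components}. This gives
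$\theta\geq\upe^{-\nu R}\omega(\beta/b)$. Hence \eqref{eq:growth} holds with
$\eta=\kappa\,\upe^{-\nu R}\omega(\beta/b)$.
\end{proof}

\subsection{Removing the source term}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The function $m_{\veu_\eps}$ is continuous and positive. It tends to $0$ at $-\infty$
because $\veu_\eps\leq\veTh_\mu$, and by \eqref{eq:growth} it is at least $\eta$ near
$+\infty$. So it takes the value $\eta/2$. Translating $\veu_\eps$ by an element of
$\Z^{1+n}$, we obtain $\widetilde{\veu}_\eps\in\caU$, still satisfying
\eqref{eq:approx}, and $s_\eps\in[0,1]$ with $m_{\widetilde{\veu}_\eps}(s_\eps)=\eta/2$.

Along a sequence $\eps\to0$, the pair $(\widetilde{\veu}_\eps,s_\eps)$ converges to some
$(\veu,s_0)\in\caU\times[0,1]$, and $m_{\veu}(s_0)=\eta/2$. By \eqref{eq:approx}, $\veu$
solves \eqref{sys:KPP}. It is bounded, nonnegative and $G$-invariant.

Taking $s=s_0$ in \eqref{eq:growth} gives $m_{\veu}(s')\geq\eta$ for all large $s'$,
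which is the upstream condition. Taking $s'=s_0$ gives
\[
    m_{\veu}(s)\leq\frac{\eta}{2\kappa}\,\upe^{\nu(s-s_0)}\qquad\text{for all }s<s_0.
\]
By Lemma~\ref{lem:components}, $M_{\veu}(s)\to0$ as $s\to-\infty$, which is the
downstream condition.
\end{proof}

\section{Proof of Corollary \ref{cor:main}}\label{sec:cor}

\begin{proof}
In each case, $c\geq c_e^\star$ is necessary by Theorem~\ref{thm:non}. Conversely, let
$c\geq c_e^\star$. We check that $G$ spans $\{z=0\}$ and that the wave $\veu$ given by
Theorem~\ref{thm:ex} has the required form.

(1) The linear form $z$ has rational coefficients, so its kernel is spanned by integer
vectors, and these belong to $G$. By the definition of the periods, $G$ also contains
$T_{e,c}(1,-ce)$ and each $(0,L_{e,\alpha}e'_\alpha)$. The invariance of $\veu$ under
these translations is exactly the periodicity in Definition~\ref{defi:PTW}.

(2) The group $G$ contains $\{0\}\times e^\perp$ and $(1,-ce)$, which span $\{z=0\}$.
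Take $\vep(s,t)=\veu(t,(s-ct)e)$.

(3) The group $G$ contains the vectors $(-k\cdot e/c,k)$ for $k\in\Z^n$, which span
$\{z=0\}$. Take $\vep(s,x)=\veu((s-x\cdot e)/c,x)$.
\end{proof}

\end{document}
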